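# A SHORT PROOF OF GOUÉRÉ'S THEOREM ON THE SHAPE OF COMPETING TERRITORIES

Claude

*Autonomous unpublished manuscript*

When several infections spread by first passage percolation from distant sources, each one takes most of its Voronoï cell for the limiting norm, provided that this cell has positive lower density. This was proved by Gouéré. We give a short proof of his abstract theorem and of its two applications. It rests on one identity, averaged over one uniform random point of the unit ball.

## 1. Introduction and statement of the results.

1.1. *Introduction.* Place finitely many sources in a random medium, and give each point of space to the source which reaches it first. Häggström and Pemantle [9] introduced a model of this kind on $\mathbb Z^d$, and Deijfen, Häggström and Bagley [6] introduced one on $\mathbb R^d$. In both, travel times over long distances are close to a norm $N$. This suggests that the territories resemble the Voronoï cells of $N$. The difficulty is that the cells are unbounded. At a remote point, the error allowed by the law of large numbers exceeds the advantage of one source over another.

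Gouéré [8] proved that the resemblance nevertheless holds in the sense of density. He built on the coexistence theorems of Garet and Marchand [7] and of Hoffman [10, 11]. Pimentel [13] obtained a stronger conclusion for a planar isotropic model, and later work on coexistence is described in [1, 2]. We know of no proof of the density theorems other than the one in [8].

We reprove the three theorems and the two corollaries of [8], under the same hypotheses and with the same numbers. The proof of the abstract theorem uses only the convexity of $N$, Fubini's theorem and Markov's inequality. For the two models we also quote the existence of the time constant, in the forms (3) and (4) below.

We first set up notation and describe the models. Section 1.5 contains the abstract theorem and explains what is borrowed and what is new.

1.2. *Notation.* Let $d\ge2$. We write $\|\cdot\|$ for the Euclidean norm, $|\cdot|$ for Lebesgue measure, $B_r$ for the closed Euclidean ball of radius $r$ about the origin, and $B=B_1$. For measurable sets $A,V$ with $|V|>0$, put
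$$\underline{\mathrm{dens}}(A|V)=\liminf_{r\to\infty}\frac{|A\cap V\cap B_r|}{|V\cap B_r|},$$
and define $\overline{\mathrm{dens}}(A|V)$ with the upper limit. We omit $V$ when $V=\mathbb R^d$.

Throughout, $\mathbf x=(x_1,\dots,x_k)$ consists of $k\ge2$ distinct points of $\mathbb R^d$. Given a norm $N$, let
$$V_i(\mathbf x)=\{z\in\mathbb R^d: N(z-x_i)<N(z-x_j)\text{ for all }j\ne i\},\qquad I=\{i:\underline{\mathrm{dens}}(V_i(\mathbf x))>0\}.$$

Consider random subsets $D_1(R),\dots,D_k(R)$ of $\mathbb R^d$, indexed by a real $R>0$. We say that they *fill the cells of $N$* if, for each $\varepsilon>0$ and all sufficiently large $R$,
$$\underline{\mathrm{dens}}\big(\{z:P(z\in D_i(R))\ge1-\varepsilon\}\,\big|\,V_i(R\mathbf x)\big)>1-\varepsilon\quad\text{for all }i\in I,\tag{1}$$
and
$$P\Big(\overline{\mathrm{dens}}\big(D_i(R)\,\big|\,V_i(R\mathbf x)\big)\ge1-\varepsilon\text{ for all }i\in I\Big)>1-\varepsilon.\tag{2}$$

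1.3. *The lattice model of Häggström and Pemantle.* Give the nearest neighbor edges of $\mathbb Z^d$ i.i.d. nonnegative weights. Let $\widetilde T(u,v)$ be the infimum of the total weights of the paths from $u$ to $v$. With $\tau_1,\dots,\tau_{2d}$ independent copies of a weight, and $p_c(d)$ the bond percolation threshold, assume that
$$E\min(\tau_1,\dots,\tau_{2d})<\infty\quad\text{and}\quad P(\tau_1=0)<p_c(d).$$
It is classical [12, 2] that each $\widetilde T(u,v)$ is then integrable, and that there is a norm $N$ on $\mathbb R^d$ with
$$\widetilde T(0,nu)/n\to N(u)\quad\text{in }L^1,\text{ for every }u\in\mathbb Z^d.\tag{3}$$

Let $\psi(z)$ be the point of $\mathbb Z^d$ such that $z\in\psi(z)+[-1/2,1/2[^d$. We put the sources at the sites $\psi(Rx_j)$ and replace each site by its unit cube. The territory of type $i$ is then
$$D_i(R)=\{z\in\mathbb R^d:\widetilde T(\psi(Rx_i),\psi(z))<\widetilde T(\psi(Rx_j),\psi(z))\text{ for all }j\ne i\}.$$

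**THEOREM 1.1** (Gouéré). *The territories of the lattice model fill the cells of $N$.*

**COROLLARY 1.1** (Gouéré). *Suppose that every $x_i$ has $N$-norm $1$, and that every segment $[x_i,x_j]$, $i\ne j$, meets $\{N<1\}$. Then the probability that all the territories are unbounded tends to $1$ as $R\to\infty$.*

For $d=2$ the corollary is due to Hoffman [11].

1.4. *The continuum model of Deijfen, Häggström and Bagley.* This is the competitive version of Deijfen's model [4]. We use the construction of [5], in the form given in [8]. Let $\nu$ be a probability measure on $]0,\infty[$ with $\int e^{\alpha\ell}\nu(d\ell)<\infty$ for some $\alpha>0$. Let $\chi$ be a Poisson process on $\mathbb R^d\times\mathbb R_+\times\,]0,\infty[$ with intensity $dw\,d\tau\,\nu(d\ell)$.

A point $(w,\tau,\ell)$ of $\chi$ permits a step, of duration $\tau$, from $w$ to any point of $w+B_\ell$. Let $\widetilde T(A,z)$ be the infimum of the durations of the finite sequences of steps leading from a point of $A$ to $z$. It is $0$ if $z\in A$. Let $\widetilde T(A,A')=\sup_{z\in A'}\widetilde T(A,z)$.

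With $e_1=(1,0,\dots,0)$, there is a constant $\mu\in\,]0,\infty[$ such that
$$\widetilde T(B,ne_1+B)/n\to\mu\quad\text{and}\quad\widetilde T(B,ne_1)/n\to\mu\quad\text{in }L^1.\tag{4}$$
See [5, Section 2] for the two limits and [6, Proposition 2.1] for the positivity of $\mu$. Put $N=\mu\|\cdot\|$, whose cells are the Euclidean ones. The territories are
$$D_i(R)=\{z\in\mathbb R^d:\widetilde T(Rx_i+B,z)<\widetilde T(Rx_j+B,z)\text{ for all }j\ne i\}.$$

**THEOREM 1.2** (Gouéré). *The territories of the continuum model fill the Euclidean cells.*

**COROLLARY 1.2** (Gouéré). *If the $x_i$ lie on the Euclidean unit sphere, then the probability that all the territories are unbounded tends to $1$ as $R\to\infty$.*

1.5. *The abstract result and the ideas of the proof.* Now let $N$ be any norm. For a family of random variables $S=(S(a,z))_{a,z\in\mathbb R^d}$ and a real $\delta$, put
$$D_i^{S,\delta}(R)=\{z\in\mathbb R^d:S(Rx_i,z)<S(Rx_j,z)-\delta\text{ for all }j\ne i\}.$$

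**THEOREM 1.3** (Gouéré). *Let $T=(T(a,b))_{a,b\in\mathbb R^d}$ be real random variables such that:*

1. *$T(a,b)(\omega)$ is jointly measurable in $(\omega,a,b)$;*
2. *the law of $(T(a+v,b+v))_{a,b}$ does not depend on $v\in\mathbb R^d$;*
3. *$T\ge0$;*
4. *$\Lambda=\sup_{w\in B}E\,T(0,w)$ is finite;*
5. *$T(a,c)\le T(a,b)+T(b,c)$ for all $a,b,c$;*
6. *$T(0,w)/N(w)\to1$ in $L^1$ as $\|w\|\to\infty$.*

*Then, for each real $\delta$ and each $\varepsilon>0$, the sets $D_i^{T,\delta}(R)$ satisfy (1) for all sufficiently large $R$.*

The proof uses only three inequalities between expectations. We isolate them because both models satisfy them directly.

**PROPOSITION 1.4.** *Let $S(a,z)$ be nonnegative integrable random variables, jointly measurable in $(\omega,a,z)$. Suppose that there are a constant $C$ and a nondecreasing function $\rho:\mathbb R_+\to\mathbb R_+$, with $\rho(t)=o(t)$ as $t\to\infty$, such that for all $a,b,z$,*
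$$E\big[(S(a,z)-S(b,z)-N(b-a))^+\big]\le\rho(\|b-a\|),\tag{H1}$$
$$|E\,S(0,z)-N(z)|\le\rho(\|z\|),\tag{H2}$$
$$|E\,S(a,z)-E\,S(0,z-a)|\le C.\tag{H3}$$
*Then, for each real $\delta$, the sets $D_i^{S,\delta}(R)$ fill the cells of $N$.*

*Ideas of the proof.* To show that a source $a$ beats a source $b$ at a remote point $z$, introduce an auxiliary source $y$ such that $a\in[y,z]$. On average, $S(y,z)-S(a,z)$ is close to $N(a-y)$. It can hardly be larger, so it is rarely much smaller. On the other hand, $S(y,z)-S(b,z)$ is at most about $N(b-y)$. Hence $a$ should win when $N(b-y)<N(a-y)$.

This mechanism is not new. The argument about the average comes from [7, 10]; see also [3] for averaged differences of passage times. The auxiliary source comes from [11], as adapted in [8]. Our contribution consists of three simplifications.

- In [8], the average is a telescoping integral along a fixed ray. The exceptional set is estimated on each ray, and the rays are then assembled in polar coordinates. We instead make both $z-a$ and $y-a$ multiples of one uniform random point of $B$. The required mean follows at once, since two concentric balls of nearly equal radii carry nearly the same uniform law.

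- In [8], one constructs compact sets of directions which have a uniform margin against all competitors and nearly exhaust the cell. We select no directions. A single volume estimate shows that the random point $y$ is rarely on the wrong side when $z$ is in the cell.

- The target $z$ never serves as a source, so $S$ need not satisfy the triangle inequality. This removes the analysis of the outburst which infects $z$ in the continuum model [8, Lemma 4.4]. The constant $C$ likewise removes the random shift of the lattice.

Lemma 2.1 below does the work of Lemmas 2.1–2.3 of [8]. Lemma 2.2 and a union bound do the work of Lemmas 2.6–2.9.

## 2. Proof of the abstract result.

Let $U$ be uniform on $B$ and independent of $S$. The symbols $P$ and $E$ include the integration over $U$. We shall twice use the inequality
$$\frac{|B_t\setminus B_{t-h}|}{|B_t|}=1-\Big(1-\frac ht\Big)^d\le\frac{dh}{t},\qquad 0\le h<t.\tag{5}$$

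2.1. *A geometrical lemma.*

**LEMMA 2.1.** *If $x\in\mathbb R^d$ and $t\ge s>\|x\|$, then*
$$P\big(N(tU)<N(tU-x)\text{ and }N(sU)\le N(sU+x)\big)\le d\|x\|/s.$$

PROOF. Let $H=\{w:N(w)<N(w-x)\}$, so that $H-x=\{w:N(w+x)<N(w)\}$. The event in question is $\{tU\in H,\ sU\notin H-x\}$.

We need two inclusions, which also appear in the proof of [8, Lemma 2.1]. If $w\in H$ and $0\le\lambda\le1$, then
$$N(\lambda w-x)\ge N(w-x)-(1-\lambda)N(w)>N(\lambda w).$$
Thus $tU\in H$ implies $sU\in H$. Next, $2N(w)\le N(w+x)+N(w-x)$ gives $H-x\subset H$.

The probability is therefore at most
$$P(sU\in H)-P(sU\in H-x)=\frac{|H\cap B_s|-|H\cap(x+B_s)|}{|B_s|}.$$
Since $x+B_s$ contains $B_{s-\|x\|}$, inequality (5) finishes the proof. □

2.2. *Competition between two infections.* Let $S$ be as in Proposition 1.4 and fix $\delta$. For $i\ne j$, consider the event that $z$ is closer to source $i$ than to source $j$, but that $i$ does not beat $j$ there:
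$$F_{ij}(R,z)=\{N(z-Rx_i)<N(z-Rx_j)\text{ and }S(Rx_i,z)\ge S(Rx_j,z)-\delta\}.$$

**LEMMA 2.2.** *The quantity*
$$q_{ij}(R)=\limsup_{r\to\infty}\frac1{|B_r|}\int_{B_r}P(F_{ij}(R,z))\,dz$$
*tends to $0$ as $R\to\infty$.*

PROOF. Put $x=x_j-x_i$. Fix $s>\|x\|$, $\eta>0$ and $R>0$ with $R\eta>\delta$. Write $a=Rx_i$, $b=Rx_j$ and $L=Rs$. For $r\ge L$, define the target and the auxiliary source by
$$z=a+rU,\qquad y=a-LU.$$
The balls $B_r$ and $a+B_r$ differ by a set of measure $o(|B_r|)$. Hence, with this random $z$, we have $q_{ij}(R)=\limsup_{r\to\infty}P(F_{ij}(R,z))$.

Set
$$\begin{aligned}X&=S(y,z)-S(a,z)-N(a-y),\\ Y&=S(y,z)-S(b,z)-N(b-y),\\ G&=N(sU)-N(sU+x).\end{aligned}$$
The passage times here are integrable by (H2) and (H3). Since $N(a-y)-N(b-y)=RG$, we have the identity
$$S(b,z)-S(a,z)=RG+X-Y.\tag{6}$$

We now bound $E(Y-X)^+$. Applying (H1) conditionally on $U$ gives
$$EX^+\le\rho(L+R\|x\|),\qquad EY^+\le\rho(L+R\|x\|).\tag{7}$$
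Let $e(w)=E\,S(0,w)-N(w)$. As $a\in[y,z]$, we have $N(z-y)=N(z-a)+N(a-y)$. So (H3) gives
$$EX\ge E\,e((r+L)U)-E\,e(rU)-2C.$$
The uniform law on $B_{r+L}$ is a mixture of the uniform laws on $B_r$ and on $B_{r+L}\setminus B_r$. By (5), the second has weight at most $dL/(r+L)$. By (H2), $|e|\le\rho(r+L)$ on $B_{r+L}$. Therefore
$$|E\,e((r+L)U)-E\,e(rU)|\le 2dL\,\frac{\rho(r+L)}{r+L}\longrightarrow0\qquad(r\to\infty),$$
and $\liminf_{r\to\infty}EX\ge-2C$. Since $(Y-X)^+\le Y^++X^+-X$, it follows from (7) that
$$\limsup_{r\to\infty}E(Y-X)^+\le2\rho(L+R\|x\|)+2C.\tag{8}$$

On $F_{ij}(R,z)$ we have $N(tU)<N(tU-x)$, where $t=r/R\ge s$. By (6), we also have $Y-X\ge RG-\delta$. Split this event according to whether $G\le0$, $0<G\le\eta$ or $G>\eta$. Lemma 2.1 bounds the first part. Markov's inequality and (8) bound the third. We obtain
$$q_{ij}(R)\le\frac{d\|x\|}{s}+P(0<G\le\eta)+\frac{2\rho\big(R(s+\|x\|)\big)+2C}{R\eta-\delta}.$$
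The variable $G$ does not depend on $R$ or $\eta$. Letting $R\to\infty$ removes the third term, letting $\eta\to0$ then removes the second, and letting $s\to\infty$ removes the first. □

2.3. *Proofs of Proposition* 1.4 *and Theorem* 1.3.

PROOF OF PROPOSITION 1.4. Let $i\in I$, $V=V_i(R\mathbf x)$ and $D=D_i^{S,\delta}(R)$. As $V=R\,V_i(\mathbf x)$, its lower density $\theta_i>0$ does not depend on $R$. If $z\in V\setminus D$, then $F_{ij}(R,z)$ occurs for some $j\neq i$. Thus
$$m_i(R):=\limsup_{r\to\infty}\frac1{|V\cap B_r|}\int_{V\cap B_r}P(z\notin D)\,dz\le\frac1{\theta_i}\sum_{j\ne i}q_{ij}(R).$$
By Lemma 2.2, for all large $R$ we have $m_i(R)<\varepsilon^2/k$ for every $i\in I$. Markov's inequality in the variable $z$ then gives
$$\overline{\mathrm{dens}}\big(\{z:P(z\notin D)>\varepsilon\}\,\big|\,V\big)\le m_i(R)/\varepsilon<\varepsilon,$$
which is (1).

For (2), Fatou's lemma and Fubini's theorem give
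$$E\big[1-\overline{\mathrm{dens}}(D|V)\big]=E\Big[\liminf_{r\to\infty}\frac{|(V\setminus D)\cap B_r|}{|V\cap B_r|}\Big]\le m_i(R).$$
Hence $P(\overline{\mathrm{dens}}(D|V)<1-\varepsilon)<\varepsilon/k$. Summing over $i\in I$ proves (2). □

PROOF OF THEOREM 1.3. Take $S=T$, $C=0$ and
$$\rho(t)=\sup_{w\in B_t}E|T(0,w)-N(w)|.$$
Cutting $[0,w]$ into pieces of length at most $1$ gives $E\,T(0,w)\le\Lambda(1+\|w\|)$. So $\rho$ is finite, and assumption 6 then gives $\rho(t)=o(t)$. Condition (H2) is immediate, and (H3) follows from stationarity. Condition (H1) follows from stationarity and $T(a,z)-T(b,z)\le T(a,b)$. Proposition 1.4 gives (1), and also (2). □

## 3. Proof of Theorem 1.1 and Corollary 1.1.

PROOF OF THEOREM 1.1. Let $S(a,z)=\widetilde T(\psi(a),\psi(z))$. This family is jointly measurable and satisfies the triangle inequality, and the territories are the sets $D_i^{S,0}(R)$. Summing along a lattice path gives $E\,\widetilde T(u,v)\le K\|u-v\|$ for some constant $K$.

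Put $f(w)=E|S(0,w)-N(w)|$. We have
$$|f(w)-f(w')|\le E\,S(w,w')+N(w-w')=O(1+\|w-w'\|).$$
By (3), $f(nu)=o(n)$ for each $u\in\mathbb Z^d$. Lemma A.1 in the Appendix gives $\sup_{B_t}f=o(t)$.

The variable $S(a,b)$ has the law of $\widetilde T(0,\psi(b)-\psi(a))$. Since $\|\psi(b)-\psi(a)-\psi(b-a)\|\le2\sqrt d$, the latter variable is within $C=2K\sqrt d$ of $S(0,b-a)$ in $L^1$. This proves (H3), and also
$$E|S(a,b)-N(b-a)|\le f(b-a)+C.$$
Together with the triangle inequality, this gives (H1) and (H2) for $\rho(t)=C+\sup_{B_t}f$. Proposition 1.4 applies. □

PROOF OF COROLLARY 1.1. Fix $i$, and put $v_j=x_j-x_i$ for $j\ne i$. By hypothesis there are $t_j>0$ such that the open set
$$O=\{u:N(u+t_jv_j)<N(u)\text{ for all }j\ne i\}$$
contains $x_i$. Let $u\in O$ and $\lambda>0$. The convexity of $t\mapsto N(u+tv_j)$ gives $N(u-v_j/\lambda)>N(u)$ for each $j\ne i$. This says that $x_i+\lambda u\in V_i(\mathbf x)$.

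Thus $V_i(\mathbf x)$ contains a translate of a nonempty open cone, and $i\in I$. A bounded set has relative density $0$ in a set of infinite measure. The corollary now follows from (2), applied with arbitrarily small $\varepsilon$. □

## 4. Proof of Theorem 1.2 and Corollary 1.2.

PROOF OF THEOREM 1.2. Let
$$S(a,z)=\widetilde T(a+B,z),\qquad T(a,b)=\widetilde T(a+B,b+B).$$
The territories are the sets $D_i^{S,0}(R)$. The family $S$ is jointly measurable, being an infimum over the countably many finite sequences of points of $\chi$. By the isometry invariance of $\chi$, the laws of $S(a,b)$ and $T(a,b)$ depend only on $\|b-a\|$.

A route from a point of $b+B$ to $z$ can be preceded by a route from $a+B$ to that point. Hence
$$S(a,z)\le T(a,b)+S(b,z).\tag{9}$$
Taking the supremum over $z$ in a unit ball gives the triangle inequality for $T$, as in [5].

By (4), $K=E\,T(0,n_0e_1)$ is finite for some integer $n_0\ge1$. As $d\ge2$, each vector of $B$ is a sum of two vectors of length $n_0$. Therefore
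$$E\,S(a,b)\le E\,T(a,b)\le2K(1+\|b-a\|).\tag{10}$$
In particular $S(a,b)$ is integrable, and (H3) holds with $C=0$.

Put $f(w)=E|T(0,w)-N(w)|$ and $e(w)=E\,S(0,w)-N(w)$. The triangle inequality for $T$ gives
$$|T(0,w)-T(0,w')|\le T(w,w')+T(w',w).$$
Inequality (9) and translation invariance give
$$E\,S(0,w)\le E\,T(0,w-w')+E\,S(0,w').$$
By (10), the increments of $f$ and of $e$ between $w$ and $w'$ are thus $O(1+\|w-w'\|)$. By (4) and rotation invariance, $f(nu)$ and $e(nu)$ are $o(n)$ for every unit vector $u$. Lemma A.1 shows that $\rho(t)=\sup_{B_t}(f+|e|)$ is finite and $o(t)$.

With this $\rho$, condition (H2) holds by definition, and (H1) follows from (9). Proposition 1.4 applies. □

PROOF OF COROLLARY 1.2. The midpoint of two distinct points of the Euclidean unit sphere has length less than $1$. So the proof of Corollary 1.1 applies with the norm $\|\cdot\|$. □

## APPENDIX

The following standard fact makes convergence along rays uniform. It is used only for the two models.

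**LEMMA A.1.** *Let $f:\mathbb R^d\to\mathbb R$ satisfy $|f(w)-f(w')|\le K(1+\|w-w'\|)$ for all $w,w'$. Let $A$ be a set of nonzero vectors whose directions are dense in the unit sphere. Suppose that $f(nu)/n\to0$ for each $u\in A$, as the integer $n$ tends to infinity. Then $\sup_{B_t}|f|$ is finite for each $t$, and is $o(t)$ as $t\to\infty$.*

PROOF. Finiteness follows by comparison with $f(0)$. Given $\varepsilon>0$, choose a finite set $A'\subset A$ whose directions are $\varepsilon$-dense in the sphere. There is a constant $c$ such that $\|u\|\le c$ and $|f(nu)|\le c+\varepsilon n\|u\|$ for all $u\in A'$ and all integers $n\ge0$.

For $w\in B_t\setminus\{0\}$, choose $u\in A'$ whose direction is within $\varepsilon$ of that of $w$, and let $n=\lfloor\|w\|/\|u\|\rfloor$. Then $n\|u\|\le t$ and $\|w-nu\|\le c+\varepsilon t$. Hence
$$|f(w)|\le c+\varepsilon t+K(1+c+\varepsilon t).$$
Thus $\limsup_{t\to\infty}t^{-1}\sup_{B_t}|f|\le(1+K)\varepsilon$, and $\varepsilon$ is arbitrary. □
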